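\documentclass{llncs}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\spnewtheorem{observation}{Observation}{\bfseries}{\itshape}
\newenvironment{restated}[1]{\par\medskip\noindent\textbf{(Main Text) #1.}\itshape\ }{\par\medskip}
\newcommand{\stir}[2]{\genfrac{\{}{\}}{0pt}{}{#1}{#2}}
\newcommand{\pair}{\mathrm{pair}}
\newcommand{\test}{\mathrm{test}}

\title{A Complexity Dichotomy for Perfect Phylogeny Mixture Deconvolution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Bulk sequencing of a tumor reports how often each mutation occurs, but not which mutations occur in the same cells. The Perfect Phylogeny Mixture Deconvolution Problem asks for a tree that explains such frequencies for $n$ characters with $k$ states in $m$ samples. El-Kebir, Satas, Oesper and Raphael proved that it is NP-complete for $m=k=2$, by a reduction that needs exponentially precise frequencies. We determine its complexity for every $m$ and $k$ and, for cladistic characters, for every state tree. The cladistic problem is solvable in near-linear time when there is one sample and the state tree is an undirected path. In every other case it is strongly NP-complete; in particular, one sample and four states suffice for hardness. Counting solutions has no easy case: even with one sample and two states, it is \#P-complete and is NP-hard to approximate within a factor $2^{n^{1-\varepsilon}}$. Finally, we give an algorithm that finds, counts and uniformly samples solutions in time $4^{n(k-1)}$ up to polynomial factors, with or without given state trees. Under the Exponential Time Hypothesis, none of the hard cases can be solved in time $2^{o(n)}$.
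\end{abstract}

\section{Introduction}

A tumor consists of populations of cells, or \emph{clones}, that are related by a phylogenetic tree. A bulk sample contains several clones in unknown proportions. Sequencing it yields, for each genomic locus (a \emph{character}), the fraction of cells in each possible \emph{state}. Under the \emph{perfect phylogeny} model, every state of every character arises only once. The deconvolution problem is to recover a tree of this kind from the fractions alone.

For two-state characters, El-Kebir et al.~\cite{ancestree} identified the solutions with the trees that obey a \emph{sum condition}, and proved NP-completeness when the number of samples is part of the input. El-Kebir, Satas, Oesper and Raphael~\cite{source} extended the model to $k$ states under the name Perfect Phylogeny Mixture Deconvolution Problem (PPMDP). They also studied the \emph{cladistic} variant, in which a \emph{state tree} prescribes how the states of each character descend from one another. They generalized the sum condition, gave an enumeration algorithm for the cladistic variant, and proved NP-completeness for two samples and two states. Since their reduction is from \textsc{Subset Sum}, it does not exclude a pseudo-polynomial algorithm. It also does not address a single sample. For one sample, hardness is known for a different problem, which asks for binary trees with prescribed sums~\cite{btp}.

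Subsequent work has concentrated on the multiplicity of solutions. Qi, Pradhan and El-Kebir~\cite{qi} proved that counting two-state solutions is \#P-complete and that approximate counting and sampling are hard, with the number of samples part of the input. Marangola, Sheikholeslami and Bento~\cite{marangola} analyzed how far temporal constraints reduce the number of solutions.

\paragraph{\textbf{Contributions.}}
We classify the PPMDP for every number of samples, every number of states and every state tree (Theorem~\ref{thm:main}). The hardness result of~\cite{source} becomes strong NP-completeness, and for cladistic characters it extends to a single sample exactly when the state tree has a vertex of degree at least three, assuming $\mathrm{P}\ne\mathrm{NP}$. We then show that counting and sampling are hard for all values of these parameters (Theorem~\ref{thm:count}). This extends the results of~\cite{qi} to one sample and two states, where a solution always exists and is found by sorting. Last, we give a single-exponential algorithm (Theorem~\ref{thm:alg}). It also enumerates the solutions of the non-cladistic problem, a case not covered by the algorithm of~\cite{source}.

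\section{The Deconvolution Problem and Its Cladistic Variant}
\label{sec:problem}

We use the model of~\cite{source}. The input is a \emph{frequency tensor} $\mathcal F$ with rational entries $f_{p,(c,i)}\ge0$, where $p\in[m]$ is a sample, $c\in[n]$ is a character, $i\in\{0,\dots,k-1\}$ is a state, and $\sum_i f_{p,(c,i)}=1$. A \emph{complete perfect phylogeny tree} $T$ is a rooted tree consisting of a root $r$ and one vertex $v_{(c,i)}$ for each $c\in[n]$ and $i\in[k-1]$. We put $v_{(c,0)}=r$ for all $c$. Every vertex counts as its own ancestor and descendant, and two vertices are \emph{incomparable} if neither is an ancestor of the other.

Character $c$ has state $i$ at a vertex $v$ if $v_{(c,i)}$ is the nearest ancestor of $v$ among $v_{(c,0)},\dots,v_{(c,k-1)}$. The tree $T$ \emph{generates} $\mathcal F$ if there are \emph{usages} $u_p(v)\ge0$ such that each $f_{p,(c,i)}$ is the total usage, in sample $p$, of the vertices at which $c$ has state $i$.

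\begin{problem}[PPMDP]
Given $\mathcal F$, find a complete perfect phylogeny tree that generates $\mathcal F$, or report that there is none.
\end{problem}

A \emph{state tree} is a tree on $\{0,\dots,k-1\}$ rooted at $0$. We call $T$ \emph{consistent} with state trees $S_1,\dots,S_n$ if, for all $c,i,j$, the vertex $v_{(c,i)}$ is an ancestor of $v_{(c,j)}$ exactly when $i$ is an ancestor of $j$ in $S_c$.

\begin{problem}[Cladistic-PPMDP]
Given $\mathcal F$ and $S_1,\dots,S_n$, find a consistent complete perfect phylogeny tree that generates $\mathcal F$, or report that there is none.
\end{problem}

The trees asked for are the \emph{solutions} of an instance. We write PPMDP$(m,k)$ for the first problem with $m$ and $k$ fixed, and Cladistic-PPMDP$(m,S)$ for the second with $m$ fixed and $S_c=S$ for all $c$. The two problems coincide when $k=2$.

The \emph{weight} $w_p(v_{(c,i)})$ is the sum of $f_{p,(c,j)}$ over all $j$ such that $v_{(c,j)}$ is a descendant of $v_{(c,i)}$ in $T$. In particular, $w_p(r)=1$. Let $\delta(v)$ be the set of children of $v$. We rely on the following result.

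\begin{theorem}[{\cite[Lemma 1 and Theorem 1]{source}}]
\label{thm:sc}
A complete perfect phylogeny tree generates $\mathcal F$ if and only if
\begin{equation}
\label{eq:sc}\tag{SC}
w_p(v)-\sum_{v'\in\delta(v)}w_p(v')\ \ge\ 0
\end{equation}
for all vertices $v$ and samples $p$. In that case the usages are unique, and $u_p(v)$ is the left-hand side of \eqref{eq:sc}.
\end{theorem}

Thus the weight of a vertex is the total usage of its descendants, which gives the following.

\begin{observation}
\label{obs}
In a solution, pairwise incomparable descendants of a vertex $v$ have total weight at most $w_p(v)$ in each sample $p$. In particular, weights do not increase away from the root.
\end{observation}

In the cladistic problem the weights are determined by the input. Conversely, nonnegative weights that satisfy \eqref{eq:sc} on each tree $S_c$ determine a frequency tensor. We therefore describe cladistic instances by their weights. We allow any positive root weight, by which the sample is understood to be divided, and we omit the index $p$ when $m=1$.

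\section{Complexity Classification of the PPMDP}
\label{sec:class}

We state the classification first, then present its three ingredients, and then turn to counting. Proofs and auxiliary lemmas appear in Supplementary Methods~\ref{sec:supp}.

A state tree is \emph{linear} if its underlying undirected graph is a path. The root may be an inner vertex of this path. Removing the root thus leaves one or two directed paths, which we call \emph{legs}. We abbreviate the Exponential Time Hypothesis~\cite{ipz} by ETH.

\begin{theorem}
\label{thm:main}
Fix $m\ge1$, $k\ge2$ and a state tree $S$ on $k$ states.
\begin{enumerate}
\item[(a)] If $m=1$, then every instance of PPMDP$(m,k)$ has a solution. If $m=1$ and $S$ is linear, then Cladistic-PPMDP$(m,S)$ can be solved with $O(nk\log(nk))$ arithmetic operations and comparisons.
\item[(b)] In all other cases, deciding whether PPMDP$(m,k)$ or Cladistic-PPMDP$(m,S)$ has a solution is NP-complete and, assuming ETH, is impossible in time $2^{o(n)}$. Both statements hold even if the frequencies have a common denominator that is polynomial in $n$.
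\end{enumerate}
\end{theorem}

Every tree on at most three vertices is a path. With arbitrary state trees, the single-sample cladistic problem is therefore polynomial for $k\le3$ (by Proposition~\ref{prop:linear} below) and strongly NP-complete for $k\ge4$.

\subsection{One Sample and Linear State Trees}

Let $m=1$ and let all state trees be linear. They need not be equal. If a character $c$ has two legs, let $a_c\ge b_c$ be the weights of their first vertices, and call the legs \emph{heavy} and \emph{light}, respectively. Let $v_c$ be the first vertex of the heavy leg. If a character has one leg, that leg is heavy.

The \emph{trunk} is the path that starts at $r$ and visits the vertices of all heavy legs in order of nonincreasing weight. Ties are broken so that each leg keeps its own order. The trunk alone decides whether a solution exists.

\begin{proposition}
\label{prop:linear}
A single-sample instance with linear state trees has a solution if and only if, for every character $c$ with two legs, the part of the trunk from $r$ to $v_c$ contains an edge $(x,x')$ with $w(x)-w(x')\ge b_c$.
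\end{proposition}

\subsection{One Sample and Non-Linear State Trees}

There are two non-linear state trees on four states. In the \emph{star}, states $1,2,3$ are children of $0$. In the \emph{fork}, state $1$ is the only child of $0$ and has children $2$ and $3$. Each of them makes the problem hard.

\begin{proposition}
\label{prop:claw}
Let $S$ be the star or the fork. A \textsc{Not-All-Equal 3-Sat} formula with $\nu$ variables and $\mu$ clauses can be transformed in polynomial time into an equivalent instance of Cladistic-PPMDP$(1,S)$ with $n=\Theta(\nu+\mu)$ characters and integer weights of size $O(n^2)$.
\end{proposition}

In the construction, one character splits the sample into two halves. The vertices of large weight then lie on two paths, so that a solution is essentially a two-coloring of points on a line. The fourth state lets a character demand that one of the two paths skip a specified interval of weights. These demands encode the clauses.

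\subsection{Two Samples}

As in~\cite{source}, a second sample can be used to prevent vertices from being nested. We apply this idea to a packing problem with small, pairwise distinct numbers, obtained from \textsc{3-Dimensional Matching} (3DM). The reduction preserves the number of solutions.

\begin{proposition}
\label{prop:two}
An instance of 3DM with $t$ triples, in which every element lies in some triple, can be transformed in polynomial time into an instance of PPMDP$(2,2)$ with $\Theta(t)$ characters and integer weights of size $t^{O(1)}$, whose solutions are in bijection with the perfect matchings.
\end{proposition}

\subsection{Counting and Sampling Solutions}

Where existence is NP-hard, so is approximate counting. This argument says nothing about the easy cases of Theorem~\ref{thm:main}, but they turn out to be hard as well. We write $|I|$ for the length of the input.

\begin{theorem}
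\label{thm:count}
Fix $m\ge1$, $k\ge2$ and a state tree $S$ on $k$ states. The following hold for both PPMDP$(m,k)$ and Cladistic-PPMDP$(m,S)$, even on instances that are promised to have a solution.
\begin{enumerate}
\item[(a)] Counting solutions is \#P-complete under Turing reductions. Assuming ETH, it is impossible in time $2^{o(n)}|I|^{O(1)}$.
\item[(b)] For every $\varepsilon>0$, no polynomial-time algorithm approximates the number of solutions within a factor $2^{n^{1-\varepsilon}}$, unless $\mathrm{P}=\mathrm{NP}$.
\item[(c)] No randomized polynomial-time algorithm samples within total variation distance $1/2$ of the uniform distribution on solutions, unless $\mathrm{RP}=\mathrm{NP}$.
\end{enumerate}
\end{theorem}

To prove this, we merge the weights $a$ and $b$ of two samples into a single weight $La+b$, for a large integer $L$. The solutions of the two-sample instance become the trees that leave room for the full number $a(r)$ of additional leaves of weight $L$. We then add many characters of weight slightly below $L$, so that these trees, if there are any, dominate the count.

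\section{Algorithm for the General PPMDP}

The running time bound for the enumeration algorithm of~\cite{source} is proportional to the number of spanning trees of an ancestry graph, which can be $N^{\Theta(N)}$ for $N=n(k-1)$. That algorithm also needs the state trees, because without them the weight of a vertex is unknown until its descendants have been placed. We avoid both difficulties by building the tree from the leaves upward. The total weight of the roots of a forest is determined by a single vertex set, namely the set of vertices that have the same character as the root of their component. This permits a dynamic program over pairs of nested sets.

\begin{theorem}
\label{thm:alg}
The number of solutions of a PPMDP or Cladistic-PPMDP instance can be computed in time and space $4^{n(k-1)}|I|^{O(1)}$, with $m$, $k$ and the state trees part of the input. Afterwards, the $j$-th solution in a fixed order can be produced in time $|I|^{O(1)}$ for any given $j$.
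\end{theorem}

In particular, once the tables are built, solutions can be listed with polynomial delay or sampled uniformly. For fixed $k$ the running time is $2^{O(n)}|I|^{O(1)}$. Under ETH, this is optimal up to the constant in the exponent for exact counting and for every hard case of Theorem~\ref{thm:main}.

\section{Discussion}

For exact frequencies, the boundary between easy and hard deconvolution is now known in terms of samples, states and state trees. The copy-number model of~\cite{source} allows one single-nucleotide variant and at most one copy-number event per locus, so its state trees are linear. With one sample and a given choice of these trees, Proposition~\ref{prop:linear} decides feasibility by sorting. A third event per locus allows non-linear state trees, and Proposition~\ref{prop:claw} shows that the criterion has no efficient extension to those unless $\mathrm{P}=\mathrm{NP}$. Theorem~\ref{thm:count} shows that, unless $\mathrm{RP}=\mathrm{NP}$, no efficiently simulated Markov chain converges rapidly to the uniform distribution on solutions for all single-sample inputs.

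All our lower bounds concern the worst case. We have not determined the best base of the exponential in Theorem~\ref{thm:alg}, nor whether single-sample solutions can be counted within a factor $2^{O(n)}$ in polynomial time.

\begin{thebibliography}{99}

\bibitem{dhar}
A.~Dhar, D.~Kar, S.~Kisfaludi-Bak, H.~Le, B.~Lewandowski and K.~W\c{e}grzycki.
Metric planarity testing is hard. arXiv:2610.15682, 2026.

\bibitem{ancestree}
M.~El-Kebir, L.~Oesper, H.~Acheson-Field and B.~J.~Raphael.
Reconstruction of clonal trees and tumor composition from multi-sample sequencing data.
\emph{Bioinformatics}, 31(12):i62--i70, 2015.

\bibitem{source}
M.~El-Kebir, G.~Satas, L.~Oesper and B.~J.~Raphael.
Multi-state perfect phylogeny mixture deconvolution and applications to cancer sequencing.
arXiv:1604.02605, 2016.

\bibitem{gj}
M.~R.~Garey and D.~S.~Johnson. \emph{Computers and Intractability}. Freeman, 1979.

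\bibitem{btp}
I.~Hajirasouliha, A.~Mahmoody and B.~J.~Raphael.
A combinatorial approach for analyzing intra-tumor heterogeneity from high-throughput sequencing data.
\emph{Bioinformatics}, 30(12):i78--i86, 2014.

\bibitem{hk}
M.~Held and R.~M.~Karp. A dynamic programming approach to sequencing problems.
\emph{J. SIAM}, 10(1):196--210, 1962.

\bibitem{ipz}
R.~Impagliazzo, R.~Paturi and F.~Zane. Which problems have strongly exponential complexity?
\emph{J. Comput. Syst. Sci.}, 63(4):512--530, 2001.

\bibitem{jll}
K.~Jansen, F.~Land and K.~Land. Bounding the running time of algorithms for scheduling and packing problems.
\emph{SIAM J. Discrete Math.}, 30(1):343--366, 2016.

\bibitem{jvv}
M.~R.~Jerrum, L.~G.~Valiant and V.~V.~Vazirani. Random generation of combinatorial structures from a uniform distribution.
\emph{Theor. Comput. Sci.}, 43:169--188, 1986.

\bibitem{marangola}
J.~Marangola, A.~Sheikholeslami and J.~Bento.
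Constraints on the perfect phylogeny mixture model and their effect on reducing degeneracy. arXiv:2512.24930.

\bibitem{qi}
Y.~Qi, D.~Pradhan and M.~El-Kebir.
Implications of non-uniqueness in phylogenetic deconvolution of bulk DNA samples of tumors.
\emph{Algorithms Mol. Biol.}, 14, 2019. doi:10.1186/s13015-019-0155-6.

\bibitem{schaefer}
T.~J.~Schaefer. The complexity of satisfiability problems. In \emph{Proc. STOC}, pages 216--226, 1978.

\bibitem{valiant}
L.~G.~Valiant. The complexity of computing the permanent. \emph{Theor. Comput. Sci.}, 8(2):189--201, 1979.

\end{thebibliography}

\appendix
\section{Supplementary Methods}
\label{sec:supp}

This appendix proves the results of the main text. Theorem~\ref{thm:sc} and Observation~\ref{obs} are used throughout.

\subsection{One Sample and Linear State Trees}

\begin{restated}{Proposition~\ref{prop:linear}}
A single-sample instance with linear state trees has a solution if and only if, for every character $c$ with two legs, the part of the trunk from $r$ to $v_c$ contains an edge $(x,x')$ with $w(x)-w(x')\ge b_c$.
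\end{restated}

\begin{proof}
$(\Leftarrow)$ Assign each light leg to such an edge. For each trunk edge $(x,x')$, merge the light legs assigned to it into one path of nonincreasing weight, keeping the order within each leg, and hang this path from $x$. Its first vertex has weight at most $w(x)-w(x')$, so \eqref{eq:sc} holds everywhere. Every leg appears in the correct order. If the light leg of $c$ is assigned to $(x,x')$, then the heavy leg of $c$ consists of descendants of $x'$. Vertices of different legs of $c$ are therefore incomparable, and the tree is consistent.

$(\Rightarrow)$ Let $T$ be a solution and let $c$ have two legs. If $b_c=0$, any edge will do, so assume $b_c>0$. Call a vertex of $T$ a \emph{split} if it has two distinct children, of weights at least $a_c$ and at least $b_c$. The lowest common ancestor of the two legs of $c$ is a split. Let $h$ be a split of maximum weight, and let $y$ be its heaviest child. Then $w(y)\ge a_c$ and $w(h)-w(y)\ge b_c$.

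We claim that no vertex $z$ satisfies $w(y)<w(z)<w(h)$. Such a vertex is too light to be an ancestor of $h$ and too heavy to be a proper descendant of $h$. The lowest common ancestor of $z$ and $h$ then has two distinct children of weights at least $w(z)\ge a_c$ and at least $w(h)\ge b_c$. It is a split of weight at least $w(z)+w(h)>w(h)$, a contradiction.

Let $x'$ be the first vertex of the trunk with $w(x')\le w(y)$. It is not $r$, and it comes no later than $v_c$. Its predecessor $x$ has $w(x)>w(y)$, so $w(x)\ge w(h)$ by the claim. Hence $w(x)-w(x')\ge b_c$. \qed
\end{proof}

\subsection{One Sample and Non-Linear State Trees}

In \textsc{Not-All-Equal 3-Sat}, each clause has three literals, and we seek an assignment that gives every clause a true and a false literal. The problem is NP-complete~\cite{schaefer}. Under ETH, \textsc{3-Sat} with $\nu$ variables and $\mu$ clauses has no $2^{o(\nu+\mu)}$-time algorithm~\cite{ipz}. The same holds for the not-all-equal version by the usual linear reduction, which replaces $\lambda_1\vee\lambda_2\vee\lambda_3$ by $(\lambda_1,\lambda_2,e)$ and $(\neg e,\lambda_3,e_0)$, with a new variable $e$ for each clause and one new global variable $e_0$.

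\begin{restated}{Proposition~\ref{prop:claw}}
Let $S$ be the star or the fork. A \textsc{Not-All-Equal 3-Sat} formula with $\nu$ variables and $\mu$ clauses can be transformed in polynomial time into an equivalent instance of Cladistic-PPMDP$(1,S)$ with $n=\Theta(\nu+\mu)$ characters and integer weights of size $O(n^2)$.
\end{restated}

\begin{proof}
Number the $2\nu$ literals and the $\mu$ clauses by $j=1,\dots,J$, where $J=2\nu+\mu$. Put
\[
\ell_j=2j+2,\qquad W=3\sum_{j=1}^J\ell_j,\qquad y_0=W,\qquad y_j=y_{j-1}-\ell_j .
\]
Then $y_J=2W/3>W/2$. The \emph{window} of $j$ is the interval $[y_j,y_{j-1}]$. Its \emph{demand} is $g_j=\ell_j$ if $j$ is a literal and $g_j=\ell_j-1$ if $j$ is a clause. Note that
\begin{equation}
\label{eq:demand}
g_j>\ell_i\qquad\text{for all } i<j.
\end{equation}

The root has weight $2W$. We use two kinds of characters, given by the weights of states $1,2,3$:
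\[
\begin{array}{l|c|c}
 & \text{star} & \text{fork}\\ \hline
\pair(\alpha,\beta)\ &\ (0,\alpha,\beta)\ &\ (2W,\alpha,\beta)\\
\test(j) &\ (y_j,y_j,g_j)\ &\ (y_{j-1},y_j,g_j)
\end{array}
\]
We always have $\alpha,\beta\le W$ and $y_j+g_j\le y_{j-1}\le W$, so these weights satisfy \eqref{eq:sc} on $S$. The vertices for states $2$ and $3$ of a pair are its \emph{ends}. They are incomparable in every consistent tree. For a literal $\lambda$ with number $j$, put $q(\lambda)=y_{j-1}-2$. The instance has the following characters:
\begin{enumerate}
\item a \emph{wall} $\pair(y_j,y_j)$ for each $j=0,\dots,J$;
\item the character $\test(j)$ for each $j=1,\dots,J$;
\item a \emph{link} $\pair(q(\xi),q(\neg\xi))$ for each variable $\xi$;
\item for each clause $(\lambda_1,\lambda_2,\lambda_3)$ with number $j$, the three \emph{links}
\[
\pair(q(\lambda_1),\,y_{j-1}-1),\qquad \pair(q(\neg\lambda_2),\,y_{j-1}-2),\qquad \pair(q(\lambda_3),\,y_j+1).
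\]
\end{enumerate}
There are $\Theta(J)$ characters, and $W=O(J^2)$. We call the ends of links \emph{markers}. They are exactly the vertices whose weights lie in the interior of a window.

Suppose the markers are colored $0$ and $1$. Window $j$ is \emph{free} for color $\chi$ if it contains an open interval of length $g_j$ that contains the weight of no marker of color $\chi$. The coloring is \emph{good} if the two ends of every link have different colors and every window is free for some color. We show that the formula is satisfiable if and only if a good coloring exists, and that this holds if and only if the instance has a solution.

\smallskip
\emph{Assignments and good colorings.}
The window of a literal is free for some color exactly when all its markers have the same color. The window of a clause $j$ has three markers, at distances $1$, $2$ and $\ell_j-1$ from its upper end. Since $\ell_j\ge4$, an open subinterval of length $\ell_j-1$ contains the middle marker and at least one outer marker, and it can be chosen to omit either outer marker. So this window is free for some color exactly when the middle marker has the same color as an outer marker.

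Consider the colorings in which every literal window is monochromatic and every link has ends of different colors. They correspond bijectively to truth assignments, the value of a literal being the color of the markers in its window. Under this correspondence, the markers in the window of $(\lambda_1,\lambda_2,\lambda_3)$ have colors $1-\lambda_1$, $\lambda_2$ and $1-\lambda_3$. That window is free for some color exactly when $\lambda_2\ne\lambda_1$ or $\lambda_2\ne\lambda_3$. Hence good colorings correspond to not-all-equal assignments.

\smallskip
\emph{From a solution to a good coloring.}
Let $T$ be a solution and let $h_0,h_1$ be the ends of the wall $\pair(W,W)$. Give color $\chi$ to all descendants of $h_\chi$. The vertices $h_0$ and $h_1$ are incomparable and have total weight $w(r)$, so every vertex of positive weight is comparable with one of them. Thus every vertex with weight in $(0,W)$ has a color. Moreover,
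\begin{equation}
\label{eq:chain}
\text{two vertices of the same color with weights above $W/2$ are comparable.}
\end{equation}
It follows that the two ends of each link, and of each wall, have different colors.

Fix $j$. Let $z$ be the vertex for state $3$ of $\test(j)$, and let $\chi$ be its color. We claim that $\test(j)$ has a vertex $z'$ of weight $y_j$ and color $\chi$ that is incomparable with $z$. For the star, the vertices for states $1$ and $2$ have different colors by \eqref{eq:chain}, so one of them qualifies. For the fork, take the vertex for state $2$. It has a common ancestor with $z$ of weight $y_{j-1}\le W$. A common ancestor of two vertices of different colors is an ancestor of both $h_0$ and $h_1$ and has weight $2W$. So $z'$ has color $\chi$.

Let $x$ be the lowest common ancestor of $z$ and $z'$, and let $x'$ be the child of $x$ that is an ancestor of $z'$. Both have color $\chi$, and
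\[
y_j\le w(x')\le w(x)-g_j,\qquad w(x)\le W.
\]
By \eqref{eq:chain}, a vertex of color $\chi$ with weight in the open interval $(w(x'),w(x))$ would be a proper descendant of $x$ and a proper ancestor of $x'$. So there is no such vertex. Each wall has an end of color $\chi$, so the interval contains no $y_i$ and lies within one window $i\le j$. Its length is at least $g_j$, and \eqref{eq:demand} gives $i=j$. Hence window $j$ is free for $\chi$.

\smallskip
\emph{From a good coloring to a solution.}
For each $j$, choose a color $\chi_j$ for which window $j$ is free. Extend the coloring as follows. The two ends of each wall receive different colors. The vertices for states $1$ and $2$ of $\test(j)$ receive different colors in the case of the star, and both receive $\chi_j$ in the case of the fork. Let $P_\chi$ be a path through all vertices of color $\chi$ in order of nonincreasing weight. It starts with weight $W$.

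For the star, hang $P_0$, $P_1$ and all vertices of weight $0$ from $r$. For the fork, arrange the vertices of weight $2W$ in a path starting at $r$, and hang $P_0$ and $P_1$ from its last vertex.

It remains to place the vertex $z$ for state $3$ of each $\test(j)$. Both $y_{j-1}$ and $y_j$ occur as weights on $P_{\chi_j}$, and window $j$ is free for $\chi_j$. Therefore $P_{\chi_j}$ has an edge $(x,x')$ with $y_j\le w(x')\le w(x)-g_j$ and $w(x)\le y_{j-1}$. Attach $z$ to $x$ as a leaf. Different windows use different edges, so \eqref{eq:sc} holds everywhere.

The tree is consistent with the state tree of each pair, because its ends lie on different paths. On $P_{\chi_j}$, all vertices of weight $y_{j-1}$ are ancestors of $x$, and all vertices of weight $y_j$ are descendants of $x'$. The former are thus ancestors of $z$, and the latter are incomparable with $z$. All vertices of the other path are incomparable with $z$ as well. So the tree is also consistent with the state tree of $\test(j)$. \qed
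\end{proof}

\subsection{Two Samples}
\label{sec:two}

An instance of 3DM consists of disjoint sets $X_1,X_2,X_3$ of size $q$ and a set of $t$ triples from $X_1\times X_2\times X_3$. A \emph{perfect matching} is a set of triples that covers each element exactly once. We may assume that every element lies in some triple, so that $q\le t$. Deciding whether a perfect matching exists is NP-complete~\cite{gj} and, under ETH, is impossible in time $2^{o(t)}|I|^{O(1)}$~\cite[Theorem 3.1]{jll}. Counting perfect matchings is \#P-hard. Indeed, it is \#P-hard for bipartite graphs~\cite{valiant}, and an edge $xy$ can be replaced by the triple $(x,y,y')$, where $y'$ is a copy of $y$.

The encoding of identities in the digits of a number, used below, comes from the reduction of 3DM to \textsc{4-Partition} in~\cite{gj}. See~\cite{jll} and~\cite[Appendix A]{dhar} for ETH lower bounds obtained in this way. We give a variant with distinct numbers that preserves the number of solutions.

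\begin{restated}{Proposition~\ref{prop:two}}
An instance of 3DM with $t$ triples, in which every element lies in some triple, can be transformed in polynomial time into an instance of PPMDP$(2,2)$ with $\Theta(t)$ characters and integer weights of size $t^{O(1)}$, whose solutions are in bijection with the perfect matchings.
\end{restated}

\begin{proof}
Number the triples by $\tau\in[t]$ and the elements by $z\in[3q]$. Let $\varphi(z)=1$ for $z\in X_1\cup X_2$ and $\varphi(z)=-2$ for $z\in X_3$. For each triple $\tau$, each element $z$ of $\tau$ and each $e\in\{0,1\}$, create an \emph{item} with vector
\[
g(\tau,z,e)=(1,\ \tau,\ \tau^2,\ z,\ z^2,\ e\,\varphi(z)).
\]
Create a \emph{bin} for each triple $\tau$ and for each element $z$, with respective vectors
\[
\sum_{z\in\tau}g(\tau,z,0)\qquad\text{and}\qquad\sum_{\tau\ni z}g(\tau,z,0)+(0,0,0,0,0,\varphi(z)).
\]
The $6t$ items have distinct vectors. So do the $t+3q$ bins: the last coordinate reveals the kind of bin, and the ratio of the second or fourth coordinate to the first reveals $\tau$ or $z$. The item vectors and the bin vectors have the same sum, with last coordinate $0$.

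Each bin vector is the sum of a nonempty set of item vectors, and all such sums have coordinates of absolute value at most $54t^3$. Put $R=108t^3+1$ and define the \emph{size} of a vector $(x_1,\dots,x_6)$ as $\sum_i x_iR^{6-i}$. Two sums of sets of item vectors have the same size only if they are equal as vectors, and nonempty sums have positive size. Let $s$ be the total size of the items, which is also that of the bins.

A \emph{packing} assigns each item to a bin so that no bin receives more than its own size. Since the totals agree, the items in each bin then sum exactly to its vector. We claim that packings correspond bijectively to perfect matchings.

The bin of a triple $\tau$ receives three items. By the first three coordinates, their triples $\tau'$ satisfy $\sum(\tau'-\tau)^2=0$, so all three belong to $\tau$. If an element of $\tau$ occurred twice among them, another would be missing, and the fourth coordinate would be wrong. So the bin holds one item for each element of $\tau$. The last coordinate reads $e_1+e_2-2e_3=0$, which forces $e_1=e_2=e_3$. Call $\tau$ \emph{selected} if this common value is $0$.

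By the first, fourth and fifth coordinates, the bin of an element $z$ receives only items of $z$. It thus receives precisely the remaining item of $z$ for each $\tau\ni z$, and this item has $e=1$ exactly when $\tau$ is selected. The last coordinate now says that exactly one triple containing $z$ is selected. So the selected triples form a perfect matching, and they determine the packing. Conversely, every perfect matching yields a packing by the same rule. This proves the claim.

Now create one two-state character for each item and each bin. An item of size $a$ has weights $(a,\ s+1-a)$ in the two samples. A bin of size $a$ has weights $(a,\ (6t+1)s-a)$. In each sample, the weight of the root is the total weight of the bins.

Of two distinct items, each is heavier than the other in one sample, so they are incomparable in every solution. The same is true of two bins. In the second sample, items weigh at most $s$ and bins weigh at least $6ts$, so no bin descends from an item. Hence all bins are children of the root. They exhaust its weight, so every item is a child of a bin. For a tree of this shape, \eqref{eq:sc} always holds in the second sample, and it holds in the first exactly when the tree describes a packing. \qed
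\end{proof}

We record some further properties of this instance. It has $n_0=7t+3q\le10t$ characters. The $6t$ item sizes are distinct positive integers, so $s\ge21t>n_0$. Distinct vertices have distinct pairs of weights, all weights are positive, and only the root has weight $s$ in the first sample. Finally, in every solution, the usage in the first sample equals the size at each item and is zero at all other vertices.

\subsection{Proof of the Classification}

Duplicating a sample does not change the set of solutions. States can be added by the following lemma.

\begin{lemma}
\label{lem:pad}
The following operations do not affect whether an instance has a solution.
\begin{enumerate}
\item[(a)] In the PPMDP, adding to every character a state whose frequency is zero in all samples.
\item[(b)] In the Cladistic-PPMDP, replacing the common state tree $S'$ by $S$ and giving state $i$ frequency zero. Here $i\ne0$ has at most one child in $S$, and $S'$ arises from $S$ by deleting $i$ and attaching its child, if any, to its parent.
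\end{enumerate}
\end{lemma}

\begin{proof}
Take a solution of the enlarged instance. Delete the new vertices one at a time, passing their children to their parents. The weights and ancestral relations of the other vertices do not change, and \eqref{eq:sc} is preserved.

Conversely, take a solution of the original instance. In (a), attach the new vertices to $r$ as leaves, so that they have weight zero. In (b), if $i$ has no child and has parent $j$, attach $v_{(c,i)}$ to $v_{(c,j)}$ as a leaf of weight zero. If $i$ has a child $i'$, insert $v_{(c,i)}$ into the edge entering $v_{(c,i')}$. These two vertices then have equal weights. In each case the result is a solution. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
(a) The criterion of Proposition~\ref{prop:linear} is checked by sorting the vertices and computing prefix maxima of the weight differences along the trunk. The tree in its proof is built within the same bound. For PPMDP$(1,k)$, give every character the state tree $0\to1\to\dots\to k-1$. The trunk is then a solution.

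(b) Both problems lie in NP by Theorem~\ref{thm:sc}. For $m\ge2$, use Proposition~\ref{prop:two}, duplicate samples as needed, and apply Lemma~\ref{lem:pad}. This covers every $S$, since deleting childless states reduces $S$ to a single edge.

Now let $m=1$ and let $S$ be non-linear. If state $0$ has at least three children, deleting childless states reduces $S$ to the star. Otherwise some state $i\ne0$ has at least two children. Delete childless states until only two children of $i$ and the path from $0$ to $i$ remain, and then delete the inner states of this path. The result is the fork. In both cases Proposition~\ref{prop:claw} and Lemma~\ref{lem:pad} apply.

All these reductions produce polynomially bounded integer weights, and the number of characters is linear in $t$ or in $\nu+\mu$. Both lower bounds follow. \qed
\end{proof}

\subsection{Counting and Sampling Solutions}

Call an instance of PPMDP$(1,2)$ \emph{generic} if its weights $x_1,\dots,x_n$, scaled so that the root has weight $1$, are distinct and lie in $(0,1)$. We first show that generic instances embed into every other case.

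\begin{lemma}
\label{lem:embed}
Fix $k$, or a state tree $S$. A generic instance with $n$ characters can be transformed in polynomial time into an instance of PPMDP$(1,k)$, or of Cladistic-PPMDP$(1,S)$, with $n$ characters. There is a $K$-to-one map, computable in polynomial time, from the solutions of the new instance onto those of the old one. The integer $K\ge1$ depends only on $n$ and on $k$ or $S$.
\end{lemma}

\begin{proof}
\emph{The PPMDP.} Give states $0$ and $1$ of character $c$ frequencies $1-x_c$ and $x_c$, and give the other states frequency zero. A non-root vertex of character $c$ then has weight $x_c$ if it is an ancestor of $v_{(c,1)}$, and weight zero otherwise. Since the $x_c$ are distinct, the vertices of weight $x_c$ in a solution form a path ending at $v_{(c,1)}$. No vertex of positive weight branches off this path before its end.

Every solution therefore arises in exactly one way as follows. Take a solution of the generic instance. For each $c$, subdivide the edge entering $v_{(c,1)}$ by any sequence of other vertices of character $c$. Then attach all remaining vertices in any way that keeps the existing edges. Each tree so obtained is a solution. The number of choices in the last two steps depends only on $n$ and $k$.

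\smallskip
\emph{The Cladistic-PPMDP.} Let $\ell,\ell_1,\dots,\ell_d$ be the childless states of $S$, where $d\ge0$. Let $\pi$ be the parent of $\ell$, and put $\beta=3^{-d}$. For character $c$, give frequency $2\cdot3^{-i}$ to $\ell_i$, frequency $\beta x_c$ to $\ell$, frequency $\beta(1-x_c)$ to $\pi$, and zero to all other states.

The \emph{base instance} is obtained by deleting $\ell$ and giving $\pi$ frequency $\beta$. It depends only on $n$ and $S$. Let $K$ be its number of solutions. Then $K\ge1$, since replacing each state $i\ne0$ of its state tree by the path $v_{(1,i)},\dots,v_{(n,i)}$ gives a solution.

Let $T_0$ be a base solution and let $\Omega$ be its set of vertices of positive usage. Let $\Omega_{c,i}$ consist of the descendants of $v_{(c,\ell_i)}$ in $\Omega$. These are the vertices of $\Omega$ at which $c$ has state $\ell_i$, and their total usage is $2\cdot3^{-i}$. We show by induction on $i$ that $\Omega_{c,i}$ does not depend on $c$. The sets $\Omega_{c,i}$ and $\Omega_{c',i}$ are nested or disjoint. By induction both avoid the same sets for $1,\dots,i-1$, which leave total usage $3\cdot3^{-i}$. So they cannot be disjoint. Being nested and of equal usage, they are equal.

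The remaining vertices of $\Omega$ have total usage $\beta$, and all characters have state $\pi$ there. Two distinct vertices of $T_0$ differ in the state of some character: one of them, say $v_{(c,i)}$, is not an ancestor of the other, and then $c$ does not have state $i$ at the other. Hence there is just one remaining vertex $v^*$. It has usage $\beta$, and it is the only vertex of positive usage at which any character has state $\pi$.

Now consider a solution of the full instance. The vertices $v_{(c,\ell)}$ have weights in $(0,\beta)$, and all other vertices have weight at least $\beta$. The latter thus form a subtree containing $r$, which is a base solution $T_0$. If the parent of $v_{(c,\ell)}$ lies in $T_0$, then it has positive usage in $T_0$, and by consistency $c$ has state $\pi$ there. So this parent is $v^*$. The solution therefore consists of $T_0$ and a solution of the generic instance, scaled by $\beta$, whose root is identified with $v^*$. Conversely, every such combination is a solution. \qed
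\end{proof}

The next proof amplifies optimal structures until they dominate a count, a strategy used for cycles in digraphs by Jerrum, Valiant and Vazirani~\cite{jvv}. We write $\stir{h}{j}$ for the number of partitions of an $h$-element set into $j$ nonempty blocks.

\begin{proof}[of Theorem~\ref{thm:count}]
By duplicating samples, we may assume $m=1$. A generic instance with all $x_c>1/2$ has exactly one solution, so its image under Lemma~\ref{lem:embed} has exactly $K$. Dividing by this count, an exact counting algorithm for any of our problems yields one for generic instances, and a $\rho$-approximation yields a $\rho^2$-approximation. A sampler yields a sampler for generic instances with no larger total variation error. It therefore suffices to treat generic instances, which always have a solution, with the factor $4^{n^{1-\varepsilon}}$ in (b).

\smallskip
\emph{Construction.} Take a 3DM instance with $M$ perfect matchings, and form the two-sample instance of Section~\ref{sec:two}. Call its $n_0+1$ vertices \emph{old}, and write $(a(v),b(v))$ for their weights, so that $a(r)=s$. Put
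\[
L=1+\sum_{v\text{ old}}b(v),\qquad w(v)=L\,a(v)+b(v).
\]
Fix an integer $\gamma\ge4$. Add $h=s^\gamma$ further characters, called \emph{probes}, with weights $L-i/(2h^2)$ for $i\in[h]$. The resulting single-sample instance is generic and has $n=n_0+h\le2s^\gamma$ characters. Let $Z$ be its number of solutions.

\smallskip
\emph{Trees on the old vertices.} Let $T$ be a tree on the old vertices, rooted at $r$, that satisfies \eqref{eq:sc} for $w$. Let $u$, $u_a$ and $u_b$ be the left-hand sides of \eqref{eq:sc} for $w$, $a$ and $b$. Then $u=Lu_a+u_b$ and $|u_b|<L$. Thus
\[
\kappa_T(v):=\lfloor u(v)/L\rfloor=
\begin{cases}
u_a(v) & \text{if } u_b(v)\ge0,\\
u_a(v)-1 & \text{if } u_b(v)<0.
\end{cases}
\]
The sum $\sum_v u_a(v)$ telescopes to $s$. Hence $\sum_v\kappa_T(v)\le s$, with equality exactly when $u_b\ge0$ everywhere. In that case $u_a=\kappa_T\ge0$, so $T$ solves the two-sample instance. Conversely, each of the $M$ two-sample solutions satisfies \eqref{eq:sc} for $w$ and attains equality.

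\smallskip
\emph{Adding the probes.} Probes are lighter than old vertices, so in every solution the old vertices form a tree $T$ as above. Two probes together weigh more than $L$, so a probe has at most one child. The probes are thus partitioned into paths, each ordered by decreasing weight and hung from an old vertex. Any $j$ probes have total weight in $(jL-1,jL]$, and $u(v)$ is an integer. So $j$ paths can hang from $v$ if and only if $j\le\kappa_T(v)$. It follows that
\[
Z=\sum_{j=1}^s\stir{h}{j}A_j,
\]
where $A_j$ counts the pairs consisting of a tree $T$ as above and a map $\psi$ from $[j]$ to the old vertices with $|\psi^{-1}(v)|\le\kappa_T(v)$ for all $v$.

Only two-sample solutions contribute to $A_s$. For each of them, $\kappa_T(v)=a(v)$ at items and $\kappa_T(v)=0$ elsewhere. Therefore $A_s=CM$, where $C=s!/\prod_{v\text{ item}}a(v)!$ is a positive integer. For $j<s$ we have $A_j\le(n_0+1)^{n_0+s}\le s^{2s-1}$ and $\stir{h}{j}\le(s-1)^h$. Also $\stir{h}{s}\ge s^{h-s}$, as one sees by putting the first $s$ elements in different blocks. Consequently
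\begin{equation}
\label{eq:Z}
Z=\stir{h}{s}\,(CM+\theta),\qquad
0\le\theta\le s^{3s}\Big(1-\frac1s\Big)^h\le e^{3s^2-s^{\gamma-1}}\le e^{-s^{\gamma-1}/2},
\end{equation}
where the last step uses $s\ge21$ and $\gamma\ge4$. Both $s$ and $h$ are polynomial in $t$, so the instance, $C$ and $\stir{h}{s}$ can be computed in polynomial time.

\smallskip
\emph{Part (a).} Membership in \#P follows from Theorem~\ref{thm:sc}. By \eqref{eq:Z}, $M$ is the integer part of $Z/\big(C\stir{h}{s}\big)$, which proves \#P-hardness.

For the ETH bound we need a reduction with fewer characters. Give each triple $\tau$ the weight $\sum_{z\in\tau}(t+1)^z$, and put $D=\sum_{z=1}^{3q}(t+1)^z$. A set of triples has total weight $D$ exactly when it is a perfect matching. Create one character for each triple, and one more whose weight $B$ exceeds their total by one. Let $Z_1$ and $Z_0$ be the numbers of solutions when the root has weight $B+D$ and $B+D-1$, respectively. Both instances are generic and have $t+1$ characters.

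The difference $Z_1-Z_0$ counts the solutions of the first instance in which the children of $r$ have total weight exactly $B+D$. The vertex of weight $B$ is always a child of $r$, so in such a solution the other children of $r$ form a perfect matching. Conversely, a perfect matching gives such a solution, with the unused triples in a path below the vertex of weight $B$. Hence $Z_1>Z_0$ if and only if $M\ge1$, and the bound follows from that for 3DM.

\smallskip
\emph{Part (b).} Choose $\gamma\ge\max(4,2/\varepsilon)$, so that $n^{1-\varepsilon}=O(s^{\gamma-2})$. By \eqref{eq:Z}, the ratio $Z/\stir{h}{s}$ is at least $1$ if $M\ge1$, and at most $e^{-s^{\gamma-1}/2}$ if $M=0$. For all sufficiently large $s$, an estimate of $Z$ within a factor $4^{n^{1-\varepsilon}}$ distinguishes these cases and so decides 3DM.

\smallskip
\emph{Part (c).} If $M\ge1$, then by \eqref{eq:Z} at least a fraction $CM/(CM+\theta)\ge1-\theta$ of all solutions restrict to a two-sample solution on the old vertices. A sampler with total variation error at most $1/2$ thus reveals a perfect matching with probability at least $1/2-\theta>1/3$. A perfect matching can be verified, so 3DM would lie in RP. \qed
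\end{proof}

\subsection{Algorithm for the General PPMDP}

The algorithm is a dynamic program over subsets in the style of Held and Karp~\cite{hk}.

\begin{proof}[of Theorem~\ref{thm:alg}]
Let $V$ be the set of the $N=n(k-1)$ non-root vertices, in a fixed order. For $v\in V$, let $V_v\subseteq V$ be the set of vertices with the same character as $v$. For $Q\subseteq V$, let $f(Q)\in\mathbb Q^m$ have entries $\sum_{v_{(c,i)}\in Q}f_{p,(c,i)}$. Vectors are compared entrywise.

If the set of descendants of $v$ is $Y$, then the weight vector of $v$ is $f(Y\cap V_v)$. We use this formula to define weights in any rooted forest on a subset of $V$. Such a forest is \emph{admissible} if \eqref{eq:sc} holds at each of its vertices. In the cladistic case we also require, for each of its vertices $v$, that the descendants of $v$ in $V_v$ be exactly those prescribed by the state tree. The \emph{footprint} of a forest is the set of its vertices that have the same character as the root of their component. If the footprint is $Q$, the roots of the components have total weight $f(Q)$.

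For $v\in Y\subseteq V$, let $A(v,Y)$ be the number of admissible trees on $Y$ with root $v$. For $Q\subseteq X\subseteq V$, let $B(Q,X)$ be the number of admissible forests on $X$ with footprint $Q$. Then $B(\emptyset,\emptyset)=1$. Removing the root of a tree gives
\begin{equation}
\label{eq:A}
A(v,Y)=\sum_{\substack{Q\subseteq Y\setminus\{v\}\\ f(Q)\le f(Y\cap V_v)}}B(Q,\,Y\setminus\{v\}),
\end{equation}
except that, in the cladistic case, $A(v,Y)=0$ when $Y\cap V_v$ is not the prescribed set. For $X\ne\emptyset$, removing the component that contains $\min X$ gives
\begin{equation}
\label{eq:B}
B(Q,X)=\sum_{\substack{v\in Y\subseteq X,\ \min X\in Y\\ Q\cap Y=Y\cap V_v}}A(v,Y)\,B(Q\setminus Y,\,X\setminus Y).
\end{equation}
A solution is obtained by attaching to $r$ an admissible forest on $V$ whose roots have total weight at most $1$ in each sample. The number of solutions is therefore the sum of $B(Q,V)$ over all $Q$ with $f(Q)\le(1,\dots,1)$.

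We evaluate the recurrences in order of increasing size of the vertex set, computing $A$ before $B$ for each size. In total, \eqref{eq:A} has at most $N3^N$ terms. A term of \eqref{eq:B} is determined by $v$ together with the partition of $V$ into the four sets $Y$, $Q\setminus Y$, $X\setminus(Q\cup Y)$ and $V\setminus X$. We generate the terms by running through these at most $N4^N$ choices. All counts are at most $(N+1)^N$ and so have polynomially many bits. This proves the time and space bound.

To produce the $j$-th solution, store the terms and partial sums of every sum above. Binary search finds the term that contains a given index. For a product in \eqref{eq:B}, division with remainder splits the index into one index for each factor. Recursing in this way visits $O(N)$ table entries and defines a bijection from indices to solutions. \qed
\end{proof}

\end{document}
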